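\documentclass[11pt]{amsart}

\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}

\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}

\numberwithin{equation}{section}

\title[The sharp diameter bound for the Neumann $p-$Laplacian]{A short proof of the sharp diameter bound for the Neumann $p-$Laplacian on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Nitsch and Trombetti proved that the first nontrivial Neumann eigenvalue of the $p-$Laplacian on a convex set is strictly smaller than the first Dirichlet eigenvalue of a ball with the same diameter, and that this bound is sharp. We give a short proof of both statements which uses no differential equation. The strict inequality comes from a test function whose level sets are paraboloids, and sharpness from averaging over the sections of a double cone.
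\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $N\ge 2$ and $1<p<\infty$. For a nonempty open bounded convex set $\Omega\subset\mathbb{R}^N$, the first Dirichlet eigenvalue and the first nontrivial Neumann eigenvalue of the $p-$Laplacian are
\[
\lambda_p(\Omega)=\inf_{v\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega |\nabla v|^p\,dx}{\int_\Omega |v|^p\,dx}
\]
and
\[
\mu_p(\Omega)=\inf_{v\in W^{1,p}(\Omega)\setminus\{0\}}\left\{\frac{\int_\Omega |\nabla v|^p\,dx}{\int_\Omega |v|^p\,dx}\,:\,\int_\Omega |v|^{p-2}\,v\,dx=0\right\}.
\]
How large can $\mu_p(\Omega)$ be when the diameter of $\Omega$ is prescribed? Brasco, Nitsch and Trombetti answered this question in \cite[Theorem 3.1]{BNT}. For any ball $B\subset\mathbb{R}^N$ one has
\begin{equation}
\label{intro}
\mu_p(\Omega)\,\mathrm{diam}(\Omega)^p<\lambda_p(B)\,\mathrm{diam}(B)^p,
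\end{equation}
and equality is approached by double cones collapsing onto their axis.

For $p=2$ the bound goes back to Cheng \cite{Ch}, Ba\~nuelos and Burdzy \cite{BB} and Kr\"oger \cite{Kr}; see \cite{BGH,FK,HM} for further proofs and refinements. For general $p$, the proof in \cite{BNT} follows Cheng's idea of placing two copies of the Dirichlet eigenfunction of the ball at the endpoints of a diameter. An integration by parts then gives \eqref{intro} with ``$\le$''. Equality is excluded by a separate argument, which applies Harnack's inequality to the Euler--Lagrange equation of $\mu_p$.

Sharpness is the longer part of that proof. Rescaling and compactness lead to a weighted eigenvalue problem on an interval. One then shows that this problem has a minimizer, derives its equation (which is delicate for $p<2$), and proves that the minimizer vanishes at the midpoint only. Recently Brandolini, Chiacchio and Trombetti \cite[Theorem 1.3]{BCT} gave a second proof of sharpness. They combine a lower bound on $\mu_p$, obtained by symmetrization, with the asymptotics of the relative isoperimetric constant of thin double cones. The latter rests on the concavity of the isoperimetric profile and on compactness in $BV$.

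\subsection{A direct proof}
We replace each half of the proof by a direct estimate.

For the upper bound we keep Cheng's scheme: two functions with disjoint supports, each integrated along the rays from an endpoint of a diameter. What changes is the shape of their level sets. If the endpoint is the origin and the diameter lies on the $x_1-$axis, the test functions of \cite{BNT,Ch} depend on $|x|$, and those of \cite{HM,Kr} on $x_1$. Ours depend on the mean
\[
h(x)=\frac{|x|+x_1}{2}.
\]
This function is still linear along rays, but $|\nabla h|<1$ off the axis. Thus {\it the inequality is strict from the start}, and there is no equality case to discuss.

For sharpness, we compare an arbitrary function on the double cone with its averages over the cross-sections, and these with the average over the central section. Since $\mu_p$ only involves the distance of a function from the constants, {\it we do not need to know where an eigenfunction vanishes}. We get an explicit lower bound on each double cone, with no limit problem to analyze. Averaging over sections is a familiar device for the Laplacian on thin domains, see for example \cite{Zh} and the treatment of thin triangles in \cite[Section 4]{DSZ}. The description of $\mu_p$ through the distance from the constants is also standard, and is recorded in \cite[Section 2]{BNT}.

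\subsection{Plan of the paper}
Section \ref{sec:2} lists the three textbook facts we use, and rewrites the definition of $\lambda_p$ on a ball in polar coordinates. Section \ref{sec:3} contains the theorem and its proof. In Section \ref{sec:4}, which is not needed for the theorem, we observe that the same test function gives a remainder term in \eqref{intro}.

\section{Preliminaries}
\label{sec:2}

We write $x=(x_1,x')\in\mathbb{R}\times\mathbb{R}^{N-1}$ and $e_1=(1,0)$. We denote by $B_r\subset\mathbb{R}^N$ the ball of radius $r$ centered at the origin, and set $\lambda=\lambda_p(B_1)$. The following facts are classical.
\begin{itemize}
\item[(a)] The infimum defining $\lambda$ is attained by a function $f(|x|)$, with $f$ nonnegative and nonincreasing (take the Schwarz symmetrization of any minimizer, see \cite{Ka}). We set $f=0$ on $[1,\infty)$, so that $f\in W^{1,p}_{\rm loc}((0,\infty))$.
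\item[(b)] Poincar\'e's inequality on balls \cite[Section 5.8.1]{Ev}: if $D\subset\mathbb{R}^{N-1}$ is a ball of radius $r$ and $v\in W^{1,p}(D)$ has average $m$, then $\|v-m\|_{L^p(D)}\le C\,r\,\|\nabla v\|_{L^p(D)}$, with $C=C(N,p)$.
\item[(c)] If $\Omega$ is open, bounded and convex, the restrictions of functions in $C^1(\mathbb{R}^N)$ are dense in $W^{1,p}(\Omega)$, see \cite[Theorem 3.22]{AF}.
\end{itemize}

\begin{lm}
\label{lm:radial}
If $0\le\varrho<1$ and $g\in W^{1,p}((\varrho,1))$ satisfies $g(1)=0$, then
\begin{equation}
\label{outer}
\lambda\int_\varrho^1 |g|^p\,r^{N-1}\,dr\le\int_\varrho^1 |g'|^p\,r^{N-1}\,dr.
\end{equation}
Moreover, the function $f$ in {\rm (a)} satisfies
\begin{equation}
\label{inner}
\int_0^\varrho |f'|^p\,r^{N-1}\,dr\le\lambda\int_0^\varrho f^p\,r^{N-1}\,dr,\qquad\mbox{for every }\varrho\ge 0.
\end{equation}
\end{lm}

\begin{proof}
To get \eqref{outer}, insert $g(\max\{|x|,\varrho\})$ in the definition of $\lambda$ and discard the contribution of $B_\varrho$ to the denominator. For $\varrho\ge 1$, \eqref{inner} is an equality by the choice of $f$. For $0<\varrho<1$, subtract from this equality the inequality \eqref{outer} with $g=f$.
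\end{proof}

\section{The sharp diameter bound for convex sets}
\label{sec:3}

\begin{teo}[Brasco--Nitsch--Trombetti]
\label{teo:main}
Let $N\ge2$ and $1<p<\infty$. For every open bounded convex set $\Omega\subset\mathbb{R}^N$ and every ball $B\subset\mathbb{R}^N$,
\begin{equation}
\label{bound}
\mu_p(\Omega)<\lambda_p(B)\,\left(\frac{\mathrm{diam}(B)}{\mathrm{diam}(\Omega)}\right)^p.
\end{equation}
Moreover, for every $d>0$ there are open convex sets $\Omega_k\subset\mathbb{R}^N$ of diameter $d$, converging in the Hausdorff distance to a segment of length $d$, such that
\begin{equation}
\label{limit}
\lim_{k\to\infty}\mu_p(\Omega_k)=\lambda_p(B_{d/2}).
\end{equation}
\end{teo}

\begin{proof}
A dilation of ratio $t$ multiplies both eigenvalues by $t^{-p}$, so we may take $B=B_1$ and $\mathrm{diam}(\Omega)=d=2$.

\vskip.2cm\noindent
\emph{Proof of \eqref{bound}.}
After a rigid motion, $0$ and $2e_1$ belong to $\overline\Omega$. Then $\Omega\subset\{0<x_1<2\}$. On the half-space $\{x_1>0\}$ we define
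\[
h(x)=\frac{|x|+x_1}{2}\qquad\mbox{and}\qquad\varphi_0=f\circ h.
\]
Here $h$ is smooth and positive, and
\begin{equation}
\label{gradient}
|\nabla h(x)|^2=\frac12\left(1+\frac{x_1}{|x|}\right).
\end{equation}
As $h$ has no critical points, it can be used as a local coordinate. Thus $\varphi_0\in W^{1,p}_{\rm loc}(\Omega)$ and $\nabla\varphi_0=f'(h)\,\nabla h$.

Let $S$ be the set of unit vectors $\theta$ with $\theta_1>0$. Since $\Omega$ is convex and $0\in\overline\Omega$, for $\theta\in S$ the set $\{r>0:r\,\theta\in\Omega\}$ is an interval $(0,\ell(\theta))$, possibly empty. Also, $h(r\,\theta)=r\,h(\theta)$. For every Borel function $F\ge0$, polar coordinates therefore give
\begin{equation}
\label{polar}
\int_\Omega F(h)\,dx=\int_S h(\theta)^{-N}\left(\int_0^{\ell(\theta)\,h(\theta)}F(r)\,r^{N-1}\,dr\right)d\theta.
\end{equation}
We take $F=|f'|^p$ and $F=f^p$, and compare the inner integrals by \eqref{inner}. This yields
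\[
\int_\Omega |f'(h)|^p\,dx\le\lambda\int_\Omega\varphi_0^p\,dx.
\]
The right-hand side is finite by \eqref{polar}, since $h\ge 1/2$ on $S$. It is positive, since $\varphi_0>0$ near the origin. By \eqref{gradient} we have $|\nabla h|<1$ off the $x_1-$axis, hence almost everywhere, because $N\ge2$. It follows that $\varphi_0\in W^{1,p}(\Omega)$ and
\begin{equation}
\label{strict}
\int_\Omega|\nabla\varphi_0|^p\,dx<\lambda\int_\Omega\varphi_0^p\,dx.
\end{equation}
The same argument applied to the set $2e_1-\Omega$ gives \eqref{strict} for $\varphi_1(x)=\varphi_0(2e_1-x)$.

Since $h(x)\ge x_1$, the function $\varphi_0$ vanishes for $x_1\ge1$, and $\varphi_1$ vanishes for $x_1\le 1$. Choose $c>0$ such that $\int_\Omega\varphi_0^{p-1}\,dx=c^{p-1}\int_\Omega\varphi_1^{p-1}\,dx$. Then $\varphi_0-c\,\varphi_1$ is admissible for $\mu_p(\Omega)$, and
\begin{equation}
\label{test}
\mu_p(\Omega)\le\frac{\displaystyle\int_\Omega|\nabla\varphi_0|^p\,dx+c^p\int_\Omega|\nabla\varphi_1|^p\,dx}{\displaystyle\int_\Omega\varphi_0^p\,dx+c^p\int_\Omega\varphi_1^p\,dx}<\lambda.
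\end{equation}

\vskip.2cm\noindent
\emph{Proof of \eqref{limit}.}
For $0<\varepsilon\le1$ we consider, as in \cite{BNT}, the double cone
\[
K_\varepsilon=\big\{(s,y)\in\mathbb{R}\times\mathbb{R}^{N-1}\,:\,|y|<\varepsilon\,(1-|s|)\big\}\subset B_1.
\]
It is convex, it has diameter $2$, and its Hausdorff distance from the segment $[-e_1,e_1]$ is $\varepsilon$. Its section at $s\in(-1,1)$ is $D_s=\varepsilon\,(1-|s|)\,D$, where $D$ is the unit ball of $\mathbb{R}^{N-1}$. We write $\|\cdot\|$ for the norm of $L^p(K_\varepsilon)$.

Let $v\in C^1(\mathbb{R}^N)$. The average of $v(s,\cdot)$ over $D_s$ is
\[
m(s)=\frac1{|D|}\int_D v\big(s,\varepsilon\,(1-|s|)\,z\big)\,dz.
\]
This is a Lipschitz function on $[-1,1]$, which we also regard as a function on $K_\varepsilon$. Applying (b) on each section, we get
\begin{equation}
\label{across}
\|v-m\|\le C\,\varepsilon\,\|\nabla v\|.
\end{equation}
The curves $s\mapsto(s,\varepsilon\,(1-|s|)\,z)$ have speed at most $1+\varepsilon$. Differentiation under the integral sign and Jensen's inequality thus give
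\[
|m'(s)|^p\,|D_s|\le(1+\varepsilon)^p\int_{D_s}|\nabla v(s,y)|^p\,dy,\qquad\mbox{for }0<|s|<1.
\]
Now $|D_s|$ is a constant multiple of $(1-|s|)^{N-1}$. So we can use \eqref{outer} with $\varrho=0$ for the two functions $g(r)=m(\pm(1-r))-m(0)$, and add the results:
\begin{equation}
\label{along}
\lambda\,\|m-m(0)\|^p=\lambda\int_{-1}^1|m-m(0)|^p\,|D_s|\,ds\le\int_{-1}^1|m'|^p\,|D_s|\,ds\le(1+\varepsilon)^p\,\|\nabla v\|^p.
\end{equation}
By \eqref{across}, \eqref{along} and the triangle inequality, the choice $t=m(0)$ shows that
\[
\min_{t\in\mathbb{R}}\|v-t\|\le\Big((1+\varepsilon)\,\lambda^{-1/p}+C\,\varepsilon\Big)\,\|\nabla v\|.
\]
Both sides are continuous on $W^{1,p}(K_\varepsilon)$, so by (c) this holds for every $v\in W^{1,p}(K_\varepsilon)$. If $\int_{K_\varepsilon}|v|^{p-2}\,v\,dx=0$, then the convex function $t\mapsto\|v-t\|^p$ has zero derivative at $t=0$, and the left-hand side equals $\|v\|$. Together with \eqref{bound}, this proves
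\[
\Big((1+\varepsilon)\,\lambda^{-1/p}+C\,\varepsilon\Big)^{-p}\le\mu_p(K_\varepsilon)<\lambda.
\]
Hence the sets $\Omega_k=K_{1/k}$ satisfy \eqref{limit}.
\end{proof}

\begin{oss}[About strictness]
With $|x|$ or $x_1$ in place of $h$, the first part of the proof still gives $\mu_p(\Omega)\le\lambda$. However, on a double cone every ray entering from a vertex reaches the level $1$ of these two functions, so the quotient in \eqref{test} is then exactly $\lambda$. This is why spherical or flat level sets call for a further argument. The assumption $N\ge2$, which is implicit in \cite{BNT}, cannot be dropped: on an interval $\mu_p$ and $\lambda_p$ coincide.
\end{oss}

\section{A remainder term}
\label{sec:4}

For $p=2$, Bucur, Gentile and Henrot \cite{BGH} improved \eqref{bound}, and its analogues for higher eigenvalues, by a term which is quadratic in the transversal size of $\Omega$. Their proof is by contradiction. For the first eigenvalue, keeping track of \eqref{gradient} gives such a term directly and for every $p$. Here we use one more standard fact, namely that $f$ is bounded and positive on $(0,1)$, see \cite{Li}.

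\begin{prop}
Let $\Omega\subset\mathbb{R}^N$ be an open convex set of diameter $2$, with $0,\,2e_1\in\overline\Omega$, and let $w=\sup_{x\in\Omega}|x'|$. Then
\[
\mu_p(\Omega)\le\lambda_p(B_1)\,(1-\kappa\,w^2),
\]
where $\kappa>0$ depends only on $N$ and $p$.
\end{prop}

\begin{proof}
By \eqref{gradient} and $|x|\le2$, in $\Omega$ we have
\[
|\nabla h|^p\le|\nabla h|\le\frac{1+|\nabla h|^2}{2}=1-\frac{|x'|^2}{4\,|x|\,(|x|+x_1)}\le1-\frac{|x'|^2}{32}.
\]
The factor $|\nabla h|^p$ is constant along rays, so it can be kept as a weight in \eqref{polar}. Then \eqref{inner} gives
\[
\int_\Omega|\nabla\varphi_0|^p\,dx\le\lambda\int_\Omega|\nabla h|^p\,\varphi_0^p\,dx\le\lambda\int_\Omega\left(1-\frac{|x'|^2}{32}\right)\varphi_0^p\,dx.
\]
Pick $z\in\overline\Omega$ with $|z'|=w$. By convexity, the set $(3z+\Omega)/16$ is contained in $\Omega$. Its points satisfy $h(x)\le|x|\le1/2$ and $|x'|\ge w/8$, and therefore
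\[
\int_\Omega|x'|^2\,\varphi_0^p\,dx\ge\frac{w^2}{64}\,f(1/2)^p\,\frac{|\Omega|}{16^N}\ge\frac{w^2}{64\cdot16^N}\left(\frac{f(1/2)}{\sup f}\right)^p\int_\Omega\varphi_0^p\,dx.
\]
Thus the Rayleigh quotient of $\varphi_0$ is at most $\lambda\,(1-\kappa\,w^2)$, with $\kappa=\kappa(N,p)>0$. The same holds for $\varphi_1$, and the first inequality in \eqref{test} gives the result.
\end{proof}

\end{document}
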